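\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\erf}{erf}

\title{Exact Asymptotics for the Distance Between Two Random $k$-Out Digraphs, and a Threshold for the Power Sums of In-Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a random $k$-out mapping on $[n]$ with preferential attachment, each arc picks its head with probability proportional to $\alpha=\alpha(n)$ plus the current in-degree. Peterson and Pittel found the limit of the total variation distance $d_{TV}$ between this mapping and the uniform one. They asked how fast $1-d_{TV}$ vanishes for $\alpha\ll n^{1/2}$, and whether finitely many power sums of the in-degrees account for the rate. We find asymptotic equivalents of both $d_{TV}$ and $1-d_{TV}$ for all $\alpha$ bounded away from $0$. We prove that the power sums of orders $2,\dots,s$ account for $1-d_{TV}$ above a sharp threshold $\alpha=\beta_s n^{1/3}(\log n)^{-2/3}$, and miss even its logarithm below it. If the large in-degrees are omitted from the sums, the threshold falls to $n^{1/(2s)}$.
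\end{abstract}

\section{Introduction}

Since the work of Barab\'asi and Albert \cite{BA}, many random graphs have been studied in which a vertex attracts new edges at a rate that grows with its degree. Hansen and Jaworski \cite{HJ} introduced a random mapping of this kind on a fixed vertex set, with a parameter $\alpha$ whose large values weaken the attraction. Peterson and Pittel \cite{PP} extended it to $k$-out mappings and compared it with the uniform $k$-out mapping. Their main theorem says that the total variation distance $d_{TV}$ tends to $0$ if $\alpha\gg\sqrt n$, to an explicit constant if $\alpha=\beta\sqrt n$, and to $1$ if $1\ll\alpha\ll\sqrt n$.

Two questions were left open in \cite[Section 2]{PP}. Let $\alpha=\Theta(n^\sigma)$. At what rate does $1-d_{TV}$ tend to $0$? And if $s>2$ and $1/s\le\sigma\le1/2$, is $1-d_{TV}$ asymptotically unchanged when one observes only the power sums of the in-degrees of orders $2,\dots,s$? We know of no earlier answer to either.

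The closest related work concerns tests of uniformity for multinomial counts, where the sum of squares is Pearson's statistic. Its large deviations were studied by Kallenberg \cite{Ka} and Mirakhmedov \cite{Mi}, among others; for the Gaussian regime see Kipnis \cite{Ki}. Gupta and Price \cite{GP}, using an example due to Peebles, show that heavy tails make this statistic inefficient at very small error probabilities. They restore the Gaussian error exponent by damping the large counts. The underlying competition between a Gaussian deviation and one large summand goes back to Nagaev \cite{Na}. We use both of these ideas. The results just mentioned deal with one additive statistic at a time, whereas the second question allows an arbitrary function of several power sums, and asks for relative error $o(1)$.

In this paper, we sharpen the main theorem of \cite{PP} to asymptotic equivalents of $d_{TV}$ and $1-d_{TV}$, and extend it to bounded $\alpha$. We then show that the answer to the second question is yes for $\sigma\ge1/3$ and no for $\sigma<1/3$, whatever the value of $s$. One might expect the higher power sums to expose the few large in-degrees that distort the sum of squares. They fail to do so because two lists of large in-degrees can have very different sums of squares and equal power sums of orders $3,\dots,s$. We locate the resulting threshold, constant included, and compute the rate below it. Finally, we show that trimmed power sums have the conjectured property for all $\sigma>1/(2s)$.

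\section{Definition of the Model and Statement of Results}

Throughout, the integers $k\ge1$ and $s\ge2$ are fixed, $n\to\infty$, and $\alpha=\alpha(n)$ is bounded away from $0$. Every vertex of $[n]$ has $k$ labeled out-arcs. Their heads are chosen in turn, a vertex being chosen with probability proportional to $\alpha$ plus its current in-degree. The result is $M^\alpha_{n,k}$. It equals a given mapping with in-degrees $\vd=(d_1,\dots,d_n)$ with probability
\begin{equation}\label{eq:law}
\frac{\prod_j\alpha^{\overline{d_j}}}{(\alpha n)^{\overline{kn}}},\qquad x^{\overline m}:=x(x+1)\cdots(x+m-1).
\end{equation}
The uniform mapping is $M^\infty_{n,k}$. Let $P$ and $Q$ be the laws of the in-degree sequence $\mathbf D=(D_1,\dots,D_n)$ in $M^\alpha_{n,k}$ and $M^\infty_{n,k}$. For a function $T$ of $\mathbf D$, define the \emph{overlap}
\[
\Omega(T):=\sum_x\min\{P(T=x),Q(T=x)\}=\min_B\,\{Q(T\in B)+P(T\notin B)\}.
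\]
This is one minus the total variation distance between the two laws of $T$. Both mappings are uniform given $\mathbf D$, so with $d_{TV}:=d_{TV}(M^\alpha_{n,k},M^\infty_{n,k})$ we have
\[
\Omega:=1-d_{TV}=\Omega(\mathbf D)\le\Omega(T).
\]

Introduce the negative binomial and Poisson laws with mean $k$,
\[
p(d):=\frac{\alpha^{\overline d}}{d!}\Bigl(\frac{\alpha}{\alpha+k}\Bigr)^\alpha\Bigl(\frac{k}{\alpha+k}\Bigr)^d,\qquad q(d):=\frac{e^{-k}k^d}{d!},
\]
and set $\ell:=\log(p/q)$. Define
\[
\Lambda(\theta,\lambda):=\log\sum_{d\ge0}p(d)^\theta q(d)^{1-\theta}e^{\lambda(d-k)},\qquad I=I(\alpha):=-\min_{[0,1]\times\mathbb R}\Lambda .
\]
By Lemma \ref{lem:tilt} below, the minimum is attained at a unique point $(\theta,\lambda)$, and $0<\theta<1$. Let $r(d):=e^Ip(d)^\theta q(d)^{1-\theta}e^{\lambda(d-k)}$ be the corresponding probability law, and let $\Sigma$ be the covariance matrix of $(\xi,\ell(\xi))$ when $\xi$ has law $r$. All of these depend only on $k$ and $\alpha$.

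We can now state the sharp form of the theorem of Peterson and Pittel.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item If $\alpha/\sqrt n$ is bounded away from $0$, then $d_{TV}\sim\erf\bigl(k\sqrt n/(4\alpha)\bigr)$. In particular, $d_{TV}\sim k\sqrt n/(2\sqrt\pi\,\alpha)$ if $\alpha\gg\sqrt n$.
\item If $\alpha/\sqrt n\to0$, then
\[
1-d_{TV}\sim\frac{\sqrt k\,(1+k/\alpha)^{\theta/2}}{\theta(1-\theta)\sqrt{2\pi n\det\Sigma}}\;e^{-nI}.
\]
If also $\alpha\to\infty$, then
\begin{equation}\label{eq:main}
1-d_{TV}\sim\frac{4\alpha}{k\sqrt{\pi n}}\,e^{-nI},\qquad I=\frac{k^2}{16\alpha^2}-\frac{k^2(2k+1)}{32\alpha^3}+O(\alpha^{-4}).
\end{equation}
\end{enumerate}
\end{theorem}

This answers the first question. For the second, put $X_t:=\sum_jD_j^t$ and $\X_s:=(X_2,\dots,X_s)$.

\begin{theorem}\label{thm:threshold}
Write $\alpha=\beta\,n^{1/3}(\log n)^{-2/3}$ with $\beta=\beta(n)$. There are positive constants
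\[
(k^2/12)^{1/3}=\beta_2\ge\beta_3\ge\cdots,\qquad \lim_{s\to\infty}\beta_s=0,
\]
with the following properties.
\begin{enumerate}[(i)]
\item If $\liminf\beta>\beta_s$, then $\Omega(\X_s)\sim\Omega$.
\item If $\limsup\beta<\beta_s$, then $\limsup\dfrac{\log\Omega(\X_s)}{\log\Omega}<1$, and so $\Omega(\X_s)/\Omega\to\infty$.
\end{enumerate}
\end{theorem}

Thus the relation proposed in \cite{PP} holds for $s=3$, and fails for every $s\ge4$ on the range $1/s\le\sigma<1/3$. For those $\sigma$ where it holds, $X_2$ alone suffices.

The constants $\beta_s$ come from an extremal problem, which also gives the rate below the threshold. For a finite list $\va$ of nonnegative reals, write $[\va]_t:=\sum_ia_i^t$. A \emph{configuration} $(u,w,\va,\vb)$ consists of numbers $u,w\ge0$ and two such lists, subject to
\begin{equation}\label{eq:config}
u+w+[\va]_2-[\vb]_2\ge1,\qquad[\va]_t=[\vb]_t\quad(3\le t\le s).
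\end{equation}
For $\gamma\in(0,\infty]$ and $\sigma\in(0,1/3]$, its \emph{cost} is
\[
\max\Bigl\{\gamma u^2+\frac{1-\sigma}2[\va]_1,\ \gamma w^2+\sigma[\vb]_1\Bigr\},
\]
where $\infty\cdot0=0$. Let $\J_s(\gamma,\sigma)$ be the infimum of the costs; we shall see that it is positive and finite. The constants in Theorem \ref{thm:threshold} are
\begin{equation}\label{eq:betas}
\beta_s:=\Bigl(\frac k{4\gamma_s}\Bigr)^{2/3},\qquad\gamma_s:=\sup\{\gamma<\infty:\J_s(\gamma,1/3)=\gamma/4\}.
\end{equation}

\begin{theorem}\label{thm:rate}
Let $\alpha=n^{\sigma+o(1)}$ with $0<\sigma\le1/3$, and suppose that $k/(4\beta^{3/2})\to\gamma\in(0,\infty]$. (If $\sigma<1/3$, this holds with $\gamma=\infty$.) Then
\[
-\log\Omega(\X_s)\sim\J_s(\gamma,\sigma)\,k\sqrt{n/\alpha}\,\log n .
\]
\end{theorem}

So for $\sigma<1/3$ the power sums give an exponent of order $\sqrt{n/\alpha}\,\log n$, while the true exponent has order $n/\alpha^2$. To recover the latter, let
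\[
\widetilde X_t:=\sum_jD_j^t\,\one\{D_j\le\log n\},\qquad\widetilde\X_s:=(\widetilde X_2,\dots,\widetilde X_s).
\]

\begin{theorem}\label{thm:trim}
If $\alpha\to\infty$ and $n/\alpha^{2s}\to\tau\in[0,\infty]$, then
\[
\frac{\Omega(\widetilde\X_s)}{\Omega}\to\exp\Bigl(\frac{(s-1)!\,k^{s+1}}{8s(s+1)}\,\tau\Bigr).
\]
In particular, for $\alpha\to\infty$ we have $\Omega(\widetilde\X_s)\sim\Omega$ if and only if $\alpha\gg n^{1/(2s)}$.
\end{theorem}

\section{Preliminary Results}

All of our claims can be checked along subsequences, so we assume freely that $\alpha$, $\beta$ and $\alpha/\sqrt n$ have limits in $[0,\infty]$. Under $\Pb_\nu$ and $\E_\nu$, the variables $\xi,\xi_1,\xi_2,\dots$ are IID with law $\nu$, and $\E_\nu f$ means $\E_\nu f(\xi)$. Let $h_t$ be the monic orthogonal (Charlier) polynomials for $q$. Thus $\E_qh_t^2=t!\,k^t$, $h_1(d)=d-k$ and $h_2(d)=(d-k)^2-d$.

We need three facts from \cite[Section 3]{PP}. First, if $\sum_jd_j=kn$, then
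\begin{equation}\label{eq:cond}
P(\vd)=Z_P^{-1}\prod_jp(d_j),\qquad Q(\vd)=Z_Q^{-1}\prod_jq(d_j),
\end{equation}
where $Z_P$ and $Z_Q$ are the probabilities of $\xi_1+\dots+\xi_n=kn$ under $\Pb_p$ and $\Pb_q$. By Stirling's formula,
\begin{equation}\label{eq:Z}
Z_P\sim\bigl(2\pi kn(1+k/\alpha)\bigr)^{-1/2},\qquad Z_Q\sim(2\pi kn)^{-1/2}.
\end{equation}
Second, with $(x)_t$ the falling factorial,
\begin{equation}\label{eq:moments}
\E_p(\xi)_t=k^t\prod_{i=0}^{t-1}(1+i/\alpha),\qquad\E_Q(D_1)_t=(kn)_t/n^t .
\end{equation}
Third, $\Var_QX_t=O(n)$ for every fixed $t$.

\begin{lemma}[Estimates for one vertex]\label{lem:one}
Uniformly in $d\ge1$,
\begin{equation}\label{eq:tails}
p(d)=e^{-d\log\min(d,\alpha)+O(d)},\qquad q(d)=e^{-d\log d+O(d)}.
\end{equation}
For each fixed $m\ge0$, uniformly in $d\ge0$,
\begin{equation}\label{eq:ell}
\ell(d)=\sum_{t=1}^m\frac{\ell_t(d)}{\alpha^t}+O\Bigl(\frac{(1+d)^{m+2}}{\alpha^{m+1}}\Bigr),\qquad
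\ell_t(d):=(-1)^{t-1}\Bigl(\frac1t\sum_{i=0}^{d-1}i^t-\frac{dk^t}t+\frac{k^{t+1}}{t+1}\Bigr).
\end{equation}
Here $\ell_1=h_2/2$, and $\ell_t$ has degree $t+1$ and leading coefficient $c_t:=(-1)^{t-1}/(t(t+1))$.
\end{lemma}

\begin{proof}
We have $e^{-k}\le p(0)\le1$, and $p(i)/p(i-1)=k(\alpha+i-1)/(i(\alpha+k))$ is of exact order $1/\min(i,\alpha)$. The product $\prod_{i=1}^d\min(i,\alpha)$ lies between $(d!/d^d)\min(d,\alpha)^d$ and $\min(d,\alpha)^d$. Together with Stirling's formula, this gives \eqref{eq:tails}. For \eqref{eq:ell}, expand the logarithms in
\[
\ell(d)=\sum_{i=0}^{d-1}\log(1+i/\alpha)-(d+\alpha)\log(1+k/\alpha)+k,
\]
noting that the Taylor remainder of $\log(1+x)$ after $m$ terms has modulus at most $x^{m+1}$ for all $x\ge0$.
\end{proof}

Call a measure $\nu=\nu_n$ on the nonnegative integers \emph{light} if $\limsup_n\sum_de^{Md}\nu(d)<\infty$ for every $M$. Suppose that $\nu$ is light and that $f=f_n$ is bounded in modulus by a fixed polynomial. Then pointwise limits may be taken inside $\sum_d\nu(d)f(d)$, and the terms with $d>\log n$ contribute $O(n^{-M})$ for every $M$. By \eqref{eq:tails}, $q$ is light, and so is $p$ if $\alpha\to\infty$.

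\begin{lemma}[The tilted law]\label{lem:tilt}
The minimizer $(\theta,\lambda)$ of $\Lambda$ exists, is unique, is continuous in $\alpha$, and has $0<\theta<1$. Moreover $I>0$, $\E_r\xi=k$, $\E_r\ell=0$, and $r$ is light. As $\alpha\to\infty$, we have $\theta\to1/2$, $\lambda\to0$, $r\to q$ and $\alpha^2\det\Sigma\to k^3/2$, and $I$ has the expansion in \eqref{eq:main}.
\end{lemma}

\begin{proof}
The function $\Lambda$ is convex and lower semicontinuous. The terms $d=0$ and $d=k+1$ show that $\Lambda\to\infty$ as $|\lambda|\to\infty$, so the minimum is attained. By Jensen's inequality $\Lambda\ge0$ when $\theta\in\{0,1\}$, while $\Lambda(1/2,0)<0$ by Cauchy--Schwarz. Hence $0<\theta<1$ and $I>0$.

On the open strip $\Lambda$ is smooth, jointly with $\alpha$, and its Hessian is positive definite because $\ell$ is not affine. This gives uniqueness and, by the implicit function theorem, continuity. The gradient vanishes at the minimizer, which gives the two expectations.

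Now let $\alpha\to\infty$. For $\vartheta\in[0,1]$ and $|y|\le1$, put $x=\vartheta\ell+yh_1/\alpha$. Since $\E_qe^\ell=1$ and $\E_qh_1=0$,
\begin{align*}
e^{\Lambda(\vartheta,y/\alpha)}-1&=\E_q[e^x-1-x]-\vartheta\,\E_q[e^\ell-1-\ell]\\
&=\tfrac12\E_q[x^2-\vartheta\ell^2]+\tfrac16\E_q[x^3-\vartheta\ell^3]+O(\alpha^{-4}).
\end{align*}
The error is uniform, since the Taylor remainder is at most $x^4(1+e^x)$ and $qe^x\le(p+q)e^{|h_1|}$ is light. By \eqref{eq:ell},
\[
\alpha^2\Lambda(\vartheta,y/\alpha)=-\frac{k^2}{16}+\frac{k^2}4\Bigl(\vartheta-\frac12\Bigr)^2+\frac k2y^2+\frac{R(\vartheta,y)}\alpha+O(\alpha^{-2})
\]
for a polynomial $R$. The Poisson moments give $\E_q\ell_1^3=-2\E_q[\ell_1\ell_2]=k^3+k^2/2$, so
\[
R(1/2,0)=-\tfrac14\E_q[\ell_1\ell_2]-\tfrac1{16}\E_q\ell_1^3=k^2(2k+1)/32 .
\]
The minimum over the rectangle is therefore attained within $O(1/\alpha)$ of $(1/2,0)$, and by convexity it is the global minimum. This gives the expansion of $I$ and the limits of $\theta$, $\lambda$ and $r$.

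By continuity, $I$ and $\lambda$ are bounded and $\theta$ stays away from $0$ and $1$ for all $\alpha$ bounded away from $0$. So $r\le e^Iq^{1-\theta}e^{\lambda h_1}$ is light. Finally $\alpha\ell\to h_2/2$ as $\alpha\to\infty$, whence $\alpha^2\det\Sigma\to k\cdot k^2/2$.
\end{proof}

Next come two local central limit theorems (LCLTs) for triangular arrays. The first is the usual lattice theorem with an extra coordinate. The second is a version of Stone's theorem \cite{St}, proved by smoothing as in \cite[Chapter 10]{Br}. In both, sums run over $n$ independent copies of a random vector whose law depends on $n$.

\begin{lemma}[Lattice LCLT]\label{lem:lattice}
Suppose that $(\mathbf U,W)\in\mathbb Z^m\times\mathbb R$ has bounded third absolute moments, satisfies $\E W=0$, and converges in law to $(\mathbf U^*,W^*)$. Suppose that the differences of points in the support of $\mathbf U^*$ generate $\mathbb Z^m$, and that $W^*$ has variance $v>0$ and is uncorrelated with $\mathbf U^*$. Let $\varphi$ be the centered Gaussian density with the covariance of $\mathbf U^*$. Then for fixed $w$, uniformly in $x\in\mathbb Z^m$,
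\[
n^{m/2}\,\E\Bigl[e^{iw\sum_jW_j/\sqrt n};\ \sum_j\mathbf U_j=x\Bigr]=e^{-vw^2/2}\,\varphi\Bigl(\frac{x-n\E\mathbf U}{\sqrt n}\Bigr)+o(1).
\]
The case $w=0$ holds without any $W$.
\end{lemma}

\begin{proof}
Let $\phi_n$ be the characteristic function of $(\mathbf U-\E\mathbf U,W)$. The left side equals
\[
(2\pi)^{-m}\int_{\sqrt n[-\pi,\pi]^m}e^{-i\langle t,x-n\E\mathbf U\rangle/\sqrt n}\,\phi_n(t/\sqrt n,w/\sqrt n)^n\,dt .
\]
By Taylor's formula, the $n$th power tends pointwise to the Gaussian characteristic function, and $|\phi_n(y)|\le e^{-c|y|^2}$ in a fixed ball about $0$. On the rest of the domain $|\phi_n|\le1-c$ for large $n$, by locally uniform convergence of $\phi_n$ and the assumption on the support. So the $n$th power converges in $L^1$, and Fourier inversion gives the claim.
\end{proof}

\begin{lemma}[Mixed LCLT]\label{lem:mixed}
Let $\alpha=o(\sqrt n)$. Suppose that $(\xi,Y)\in\mathbb Z\times\mathbb R$ has bounded third absolute moments and mean $(k,0)+o(n^{-1/2})$. Suppose that it converges in law to $(\xi^*,Y^*)$, with positive definite covariance matrix $\Gamma$ and with $\xi^*$ charging every nonnegative integer. Assume that either $\alpha\to\infty$, or $\alpha$ has a finite limit and $|\E e^{i(u\xi^*+wY^*)}|<1$ whenever $w\ne0$. Let $|\psi_n(t)|\le Ce^{-c|t|}$ and $\psi_n\to\psi$ uniformly, where $\psi$ is continuous away from $0$. Then
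\[
\E\Bigl[\psi_n\Bigl(\frac1\alpha\sum_jY_j\Bigr);\ \sum_j\xi_j=kn\Bigr]=\frac{\alpha}{2\pi n\sqrt{\det\Gamma}}\Bigl(\int\psi(t)\,dt+o(1)\Bigr).
\]
\end{lemma}

\begin{proof}
Define a measure on $\mathbb R$ by
\[
\mu_n(B):=\frac{2\pi n\sqrt{\det\Gamma}}{\alpha}\,\Pb\Bigl(\sum_j\xi_j=kn,\ \frac1\alpha\sum_jY_j\in B\Bigr),
\]
and let $\phi_n$ be the characteristic function of $(\xi-k,Y)$. If $g$ is continuous and integrable and its Fourier transform $\hat g$ has compact support, inversion gives
\[
\int g\,d\mu_n=\frac{\sqrt{\det\Gamma}}{2\pi}\int_{|u|\le\pi\sqrt n}\int_{\mathbb R}\hat g\Bigl(\frac{\alpha w}{\sqrt n}\Bigr)\,\phi_n\Bigl(\frac u{\sqrt n},\frac w{\sqrt n}\Bigr)^n dw\,du .
\]
Only $w/\sqrt n=O(1/\alpha)$ contributes. Under either assumption on $\alpha$, the two bounds on $|\phi_n|$ from the previous proof hold on this range, which has area $O(n)$. Hence $\int g\,d\mu_n\to\hat g(0)=\int g$. The same bounds show that $\int g(\cdot-x)\,d\mu_n=O(1)$ uniformly in $x$.

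Taking $g$ to be the Fej\'er kernel $g_0(t)=(1-\cos t)/(\pi t^2)$, we get $\sup_x\mu_n([x,x+1])=O(1)$. Thus $|\int f\,d\mu_n|\le C\|f\|$, where $\|f\|:=\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|f|$.

If $f$ is continuous with compact support, then $\|f(\cdot-y)-f\|$ is bounded and tends to $0$ as $y\to0$. So the convolution of $f$ with $Ag_0(A\,\cdot)$ tends to $f$ in this norm as $A\to\infty$. The convolution has compactly supported Fourier transform, and therefore $\int f\,d\mu_n\to\int f$. Thus $\mu_n$ converges vaguely to Lebesgue measure. Together with the uniform bound on unit intervals, this proves the lemma.
\end{proof}

The last tool lets us prescribe differences of power sums exactly. It uses the classical finite difference device from the Prouhet--Tarry--Escott problem and the ``easier'' Waring problem \cite{Wr}.

\begin{lemma}[Adjusting power sums]\label{lem:adjust}
There are constants $C_s$ and $J_s$ with the following properties.
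\begin{enumerate}[(i)]
\item If $R\ge1$ and $y_1,\dots,y_s$ are integers with $|y_t|\le R^t$, there are lists $\va,\vb$, each of $J_s$ integers in $[0,C_sR]$, with $\sum_i\binom{a_i}t-\sum_i\binom{b_i}t=y_t$ for $1\le t\le s$.
\item If $R>0$ and $y_1,\dots,y_s$ are reals with $|y_t|\le R^t$, there are lists $\va,\vb$, each of $J_s$ reals in $[0,C_sR]$, with $[\va]_t-[\vb]_t=y_t$ for $1\le t\le s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $m_1,\dots,m_t\ge0$, form a \emph{block} as follows. For each $S\subseteq\{1,\dots,t\}$, put $\sum_{i\in S}m_i$ into $\va$ if $t-|S|$ is even, and into $\vb$ otherwise. Each list receives $2^{t-1}$ entries. The block adds the iterated difference $\Delta_{m_1}\cdots\Delta_{m_t}f(0)$ to $\sum_if(a_i)-\sum_if(b_i)$. This is $0$ for polynomials $f$ of degree below $t$, and is $m_1\cdots m_t$ for $f(x)=\binom xt$ and for $f(x)=x^t/t!$. Swapping the two lists of a block reverses the sign.

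For (i), suppose that the first $t-1$ equations have been satisfied with boundedly many entries of size $O(R)$. The error in equation $t$ has modulus less than $B^t$ for some integer $2\le B=O(R)$. Its base $B$ expansion writes this modulus as a sum of $t$ terms, each a product of $t$ integers in $[0,B]$. So $t$ blocks remove the error and preserve the earlier equations. For (ii), use one block with $m_1=\dots=m_t$ at each step, and pad with zeros.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(i): The Case $\alpha\gtrsim\sqrt n$}\label{sec:big}

Let $L:=\log(P(\mathbf D)/Q(\mathbf D))$, so that $d_{TV}=\E_Q(1-e^L)_+$. Put
\[
\omega^2:=\frac{k^2n}{2\alpha^2},\qquad V_n:=\Bigl(\frac{k^2n}2\Bigr)^{-1/2}\Bigl(\sum_j\binom{D_j}2-\frac1n\binom{kn}2\Bigr).
\]
Under $Q$, the variable $V_n$ has mean $0$ and bounded variance. Lemma \ref{lem:lattice} with $\mathbf U=(\xi,\binom\xi2)$, together with \eqref{eq:cond}, shows that $V_n$ converges in law to a standard Gaussian $V$.

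Let $g(d):=\frac12\sum_{i<d}i^2=(d)_3/6+(d)_2/4$. Expanding the logarithm of \eqref{eq:law}, we find
\[
L=\omega V_n-\frac1{\alpha^2}\Bigl(\sum_jg(D_j)-\frac{g(kn)}{n^2}\Bigr)+O\Bigl(\frac{n+X_4}{\alpha^3}\Bigr).
\]
The first bracket has mean $k^2n/4+O(1)$ by \eqref{eq:moments}, and variance $O(n)$. Hence
\[
\E_Q|L-\omega V_n+\omega^2/2|=o(\omega^2).
\]
As $(1-e^x)_+$ is $1$-Lipschitz, $d_{TV}=\E_Q(1-e^{\omega V_n-\omega^2/2})_+ +o(\omega^2)$.

If $\omega\to0$, uniform integrability of $V_n$ gives $d_{TV}/\omega\to\E(-V)_+=(2\pi)^{-1/2}$. If $\omega\to\omega_*>0$, then $d_{TV}\to\E(1-e^{\omega_*V-\omega_*^2/2})_+=\erf(\omega_*/\sqrt8)$. In both cases $d_{TV}\sim\erf(\omega/\sqrt8)$, which is the claim. \qed

\medskip
In this range $e^L$ and its limit in law both have mean $1$, so $e^L$ is uniformly integrable. Therefore the event $B=\{V_n<\omega/2\}$ satisfies $Q(B)-P(B)=\E_Q[1-e^L;B]=d_{TV}+o(1)$. As $\Omega$ is bounded away from $0$, we recover the conclusion of \cite[Theorem 2]{PP}:
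\begin{equation}\label{eq:bigX}
\Omega(X_2)\sim\Omega\qquad\text{if }\liminf\alpha/\sqrt n>0 .
\end{equation}

\section{Proof of Theorem \ref{thm:main}(ii): The Case $\alpha\ll\sqrt n$}

We change measure in the manner of Chernoff \cite{Ch} and of Bahadur and Ranga Rao \cite{BR}. For $\sum_jd_j=kn$, the definition of $r$ and \eqref{eq:cond} give
\begin{equation}\label{eq:tilt}
P(\vd)=\frac{e^{-nI}}{Z_P}\,e^{(1-\theta)\sum_j\ell(d_j)}\prod_jr(d_j),\qquad
Q(\vd)=\frac{e^{-nI}}{Z_Q}\,e^{-\theta\sum_j\ell(d_j)}\prod_jr(d_j).
\end{equation}
With $\psi_n(t):=\min\{(Z_Q/Z_P)e^{(1-\theta)t},e^{-\theta t}\}$, it follows that
\[
\Omega=\frac{e^{-nI}}{Z_Q}\,\E_r\Bigl[\psi_n\Bigl(\sum_j\ell(\xi_j)\Bigr);\ \sum_j\xi_j=kn\Bigr],\qquad
\int\psi_n=\frac{(Z_Q/Z_P)^\theta}{\theta(1-\theta)} .
\]

We apply Lemma \ref{lem:mixed} with $Y=\alpha\ell(\xi)$. Lemmas \ref{lem:one} and \ref{lem:tilt} supply all of its hypotheses, except for the condition on the characteristic function when $\alpha\to\alpha_*<\infty$. If that function has modulus $1$ at $(u,w)$, then $ud+w\alpha_*\ell(d)$ is constant modulo $2\pi$, where $\ell$ is taken at $\alpha_*$. Taking second differences, we get
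\[
w\alpha_*\log\frac{\alpha_*+d+1}{\alpha_*+d}\in2\pi\mathbb Z\qquad\text{for all }d\ge0,
\]
and letting $d\to\infty$ forces $w=0$. (Ottolini \cite{Ot} uses this argument for similar tilted laws.) So the expectation is asymptotic to $(2\pi n\sqrt{\det\Sigma})^{-1}\int\psi_n$. Now \eqref{eq:Z} gives the first formula of part (ii), and Lemma \ref{lem:tilt} gives \eqref{eq:main}. \qed

\section{Proof of Theorem \ref{thm:rate}}

We prove Theorem \ref{thm:rate} before Theorem \ref{thm:threshold}, which depends on it. Three scales appear:
\[
N:=k\sqrt{n/\alpha},\qquad H:=N\log n,\qquad G:=\frac{k^2n}{4\alpha^2}=\frac{N^2}{4\alpha}=\frac{N^4}{4k^2n}.
\]
Note that $G/H=k/(4\beta^{3/2})$. Under the hypotheses of the theorem, $\alpha\le n^{1/3}\le N$ for large $n$.

Here is the plan. The means of $X_2$ under $P$ and $Q$ differ by about $N^2$. The small in-degrees can close a fraction $u$ of this gap with probability about $e^{-Gu^2}$. One vertex of in-degree $aN$ adds $a^tN^t$ to $X_t$, and has probability about $e^{-(1-\sigma)aH/2}$ under $Q$ and $e^{-\sigma aH}$ under $P$. A configuration describes how the two models can reach a common value of $\X_s$ by these means. We show that every configuration can be realized, and then that nothing cheaper exists.

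First we record three facts about $\J_s$:
\begin{equation}\label{eq:J}
0<\J_s(\gamma,\sigma)\le\gamma/4,\qquad\J_s(\infty,\sigma)<\infty,\qquad\J_s(\gamma,\sigma)\uparrow\J_s(\infty,\sigma)\quad(\gamma\uparrow\infty).
\end{equation}
Positivity holds because one of $u$, $w$, $[\va]_1^2$ is at least $1/3$. The bound $\gamma/4$ comes from $u=w=1/2$ and empty lists, and finiteness comes from Lemma \ref{lem:adjust}(ii). For the limit, a configuration of bounded cost has $u+w=O(\gamma^{-1/2})$. Multiplying its lists by $(1-u-w)^{-1/2}$ allows us to replace $u$ and $w$ by $0$.

\begin{proposition}\label{prop:lower}
Let $\alpha\le n^{1/3}$. Fix a configuration with $u,w\le1$ and with equality in \eqref{eq:config}. Suppose that either $u=w=0$ or $G=\Theta(H)$. Then
\[
-\log\Omega(\X_s)\le\max\bigl\{Gu^2+[\va]_1N\log N,\ Gw^2+[\vb]_1N\log\alpha\bigr\}+o(H).
\]
\end{proposition}

\begin{proof}
For $v\in[0,1]$, let $p_v$ be the law $p$ with $\alpha/v$ in place of $\alpha$, so that $p_0=q$ and $p_1=p$. Let $(v,v_0)$ be $(u,0)$ or $(1-w,1)$. Let $n'=n-O(1)$ and $m=kn+O(N)$ be integers. We claim that there are integers
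\begin{equation}\label{eq:bulk}
y_1=m,\qquad y_2=\frac{nk^2+vN^2}2+o(N^2),\qquad y_t=\frac{nk^t}{t!}+o(N^t)\quad(3\le t\le s)
\end{equation}
such that
\begin{equation}\label{eq:bulkprob}
\Pb_{p_{v_0}}\Bigl(\sum_{j\le n'}\binom{\xi_j}t=y_t\text{ for }1\le t\le s\Bigr)\ge e^{-G(v-v_0)^2-o(H)}.
\end{equation}

Work first under $p_v$. Since $N=O(\sqrt n)$, Lemma \ref{lem:lattice} shows that $\sum_{j\le n'}\xi_j=m$ with probability at least $cn^{-1/2}$. Each sum $\sum_j\binom{\xi_j}t$ has tenth central moment $O(n^5)$, so it lies within $n^{0.6}=o(N^2)$ of its mean except with probability $O(1/n)$. By \eqref{eq:moments}, the means for $t\ge2$ have the form \eqref{eq:bulk}. Only $n^{O(1)}$ vectors $(y_t)$ are possible, so one of them has probability at least $n^{-O(1)}$. This proves the claim if $v=v_0$.

If $v\ne v_0$, then $G=\Theta(H)$ and $\alpha\to\infty$. Put $\delta=\log(p_v/p_{v_0})$. By \eqref{eq:ell}, $\alpha\delta$ is $O((1+d)^2)$ and tends to $(v-v_0)h_2/2$. From $\E_{p_v}e^{-\delta}=1$ and $|e^{-\delta}-1+\delta-\delta^2/2|\le|\delta|^3(1+e^{-\delta})$ we get
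\[
\E_{p_v}\delta=\tfrac12\E_{p_v}\delta^2+O(\alpha^{-3})\sim(v-v_0)^2G/n .
\]
By the same tenth moment bound, we may also require above that $\sum_j\delta(\xi_j)$ lie within $n^{0.6}/\alpha=o(G)$ of its mean. Changing measure from $p_v$ to $p_{v_0}$ now gives \eqref{eq:bulkprob}.

Pad $\va$ and $\vb$ with zeros to a common length $J$, and fix $\eps\in(0,1)$. Split $[n]$ into $J$ hubs, $J_s+1$ spare vertices, and $n'$ ordinary vertices. For $Q$, give the hubs in-degrees $\lfloor a_iN\rfloor$, and apply the claim to the ordinary vertices with
\[
(v,v_0)=(u,0),\qquad m=kn-\sum_i\lfloor a_iN\rfloor-\lfloor\eps N\rfloor .
\]
For $P$, do the same with $\vb$ and $(1-w,1)$.

Compare the two values of $\sum_j\binom{d_j}t$, taken over hubs and ordinary vertices. They are equal for $t=1$. For $2\le t\le s$ they differ by $o(N^t)$, by \eqref{eq:bulk} and the equalities in \eqref{eq:config}. Lemma \ref{lem:adjust}(i) provides, on each side, in-degrees of size $o(N)$ for $J_s$ spare vertices that cancel these differences exactly. The two lists have the same total. So we can give the last spare vertex the same in-degree on both sides, chosen to make the spare total $\lfloor\eps N\rfloor$.

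On both sides the in-degrees now sum to $kn$, and $\X_s$ has the same value $x$. By \eqref{eq:cond}, \eqref{eq:tails} and \eqref{eq:bulkprob},
\begin{align*}
-\log Q(\X_s=x)&\le Gu^2+[\va]_1N\log N+\eps H+o(H),\\
-\log P(\X_s=x)&\le Gw^2+[\vb]_1N\log\alpha+\eps H+o(H).
\end{align*}
The overlap is at least the smaller of the two probabilities, and $\eps$ is arbitrary.
\end{proof}

For the converse, assume the hypotheses of Theorem \ref{thm:rate}. Fix a finite $\gamma'\in(0,\gamma]$, and fix $z>0$, $\eta\in(0,1/2)$ and $\eps\in(0,1)$. Given an in-degree sequence $\vd$, call $j$ a \emph{hub} if $d_j>\eps N$, and let $\va(\vd)$ list the values $d_j/N$ at the hubs. Write $\sum'$ for sums over the other vertices, and put $U(\vd):=N^{-2}\sum'h_2(d_j)$. Call $\vd$ \emph{regular} if
\[
\Bigl|{\sum}'d_j^t-n\E_q\xi^t\Bigr|\le\eta N^t\qquad(3\le t\le s).
\]
Define
\begin{align*}
\G_Q&:=\bigl\{\vd\text{ regular}:\ \gamma'U(\vd)_+^2+\tfrac{1-\sigma}2[\va(\vd)]_1\le z\bigr\},\\
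\G_P&:=\bigl\{\vd\text{ regular}:\ \gamma'(1-U(\vd))_+^2+\sigma[\va(\vd)]_1\le z\bigr\}.
\end{align*}

\begin{proposition}\label{prop:upper}
If $\eps$ is small enough in terms of the other fixed quantities, then
\[
Q(\mathbf D\notin\G_Q)+P(\mathbf D\notin\G_P)\le e^{-(z-o(1))H}.
\]
\end{proposition}

\begin{proof}
Let $(\nu,c)$ be $(q,\frac{1-\sigma}2)$ or $(p,\sigma)$. By \eqref{eq:cond} and \eqref{eq:Z}, at the price of a factor $O(\sqrt n)$ we may work with IID variables of law $\nu$, considering only values up to $kn$.

We start with a truncated exponential moment. Let $f$ be a fixed polynomial of degree $t\in[2,s]$, let $\bar f=f-\E_\nu f$, and let $\zeta_0=MH/N^t$ with $M$ fixed. For $3\le d\le\eps N$ we have $d/N\le\eps\log d/\log(\eps N)$, because $d/\log d$ is increasing. Also $d/N\le\eps$, and both $\log(\eps N)$ and $\log\alpha$ exceed $\frac\sigma2\log n$ for large $n$. Hence, if $\eps$ is small in terms of $M$,
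\[
\zeta_0|\bar f(d)|\le CMd\,\frac dN\log n\le\tfrac12d\log\min(d,\alpha)\qquad(3\le d\le\eps N).
\]
By \eqref{eq:tails}, the measure $\nu e^{\zeta_0|\bar f|}\one\{d\le\eps N\}$ is light. It tends to $q$, as $\zeta_0\to0$. Using $e^x\le1+x+\frac12x^2e^{|x|}$, we obtain, uniformly for $|\zeta|\le\zeta_0$,
\begin{equation}\label{eq:mgf}
\E_\nu[e^{\zeta\bar f(\xi)};\,\xi\le\eps N]\le\exp\Bigl(\tfrac12\zeta^2(\Var_qf+o(1))+O(1/n)\Bigr).
\end{equation}
Below, $M$ depends only on $z$, $\eta$ and $\gamma'$.

By \eqref{eq:tails}, $\nu(d)\le e^{-(c-o(1))d\log n}$ uniformly for $d>\eps N$. If $c[\va]_1>z$, then some set of at most $z/(c\eps)+1$ hubs has total in-degree above $zN/c$. Such a set and its in-degrees can be chosen in $n^{O(1)}$ ways, so this event has probability at most $e^{-(z-o(1))H}$.

Otherwise the number of hubs is bounded. Fix their positions and in-degrees, again in one of $n^{O(1)}$ ways. These in-degrees occur with probability at most $e^{-(c[\va]_1-o(1))H}$, and the other $n-O(1)$ variables are independent of them and must be at most $\eps N$. There are two ways to fall outside the good set.

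The first is irregularity. By \eqref{eq:moments}, $n(\E_\nu\xi^t-\E_q\xi^t)=O(N^2)$. So irregularity forces $|\sum'(d_j^t-\E_\nu\xi^t)|\ge\eta N^t/2$ for some $3\le t\le s$. Apply Markov's inequality and \eqref{eq:mgf} with $\zeta=\pm2zH/(\eta N^t)$. Since $n\zeta^2=O(nH^2/N^6)=o(H)$, the probability is at most $e^{-(z-o(1))H}$.

The second is that $U>x$ (for $\nu=q$) or $U<1-x$ (for $\nu=p$), where $x\ge0$ is defined by $\gamma'x^2=z-c[\va]_1$. We have $\E_qh_2=0$, $n\E_ph_2=N^2$ and $\Var_qh_2=2k^2$. Apply \eqref{eq:mgf} with $f=h_2$ and $\zeta=\pm2\gamma'xH/N^2$. The logarithm of the probability is at most
\[
-2\gamma'x^2H+nk^2\zeta^2+o(H)=-2\gamma'x^2H+\frac{\gamma'^2x^2H^2}G+o(H)\le-\gamma'x^2H+o(H).
\]
Multiplying by the probability of the hubs gives $e^{-(z-o(1))H}$ once more.
\end{proof}

\begin{proposition}\label{prop:match}
Let $n$ be large, and suppose that $\vd\in\G_Q$ and $\vd'\in\G_P$ have the same value of $\X_s$. Then there is a configuration with $[\va]_1\ge[\va(\vd)]_1$ whose cost at $(\gamma',\sigma)$ is at most $z+C\eta^{1/s}$, where $C$ depends only on $s$.
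\end{proposition}

\begin{proof}
Take $u=U(\vd)_+$, $w=(1-U(\vd'))_+$, $\va=\va(\vd)$ and $\vb=\va(\vd')$. Since $\sum_jh_2(d_j)=\sum_jh_2(d_j')$, we have $U(\vd)+[\va]_2=U(\vd')+[\vb]_2+O(1/N)$. Hence
\[
u+w+[\va]_2-[\vb]_2\ge1-O(1/N).
\]
Regularity gives $|[\va]_t-[\vb]_t|\le2\eta$ for $3\le t\le s$. Now append the lists given by Lemma \ref{lem:adjust}(ii) with $R=(2\eta)^{1/s}$, $y_1=0$, $y_2=\eta$, and $y_t=[\vb]_t-[\va]_t$ for $t\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take a configuration of nearly minimal cost. It has $u=w=0$ if $\gamma=\infty$, and $u,w\le1$ otherwise, by \eqref{eq:J}. Replacing it by $(c^2u,c^2w,c\va,c\vb)$ with a suitable $c\le1$, we may assume equality in \eqref{eq:config}. Since $\log N\sim\frac{1-\sigma}2\log n$, Proposition \ref{prop:lower} gives $-\log\Omega(\X_s)\le(\J_s(\gamma,\sigma)+o(1))H$.

Conversely, let $z<\J_s(\gamma',\sigma)$ and take $\eta$ small. By Proposition \ref{prop:match}, the images of $\G_Q$ and $\G_P$ under $\X_s$ are disjoint. So Proposition \ref{prop:upper} gives $\Omega(\X_s)\le e^{-(z-o(1))H}$. Take $\gamma'=\gamma$ if $\gamma$ is finite; otherwise let $\gamma'\to\infty$ and use \eqref{eq:J}.
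\end{proof}

\section{Proof of Theorem \ref{thm:threshold}}

We need more information on the extremal problem at $\sigma=1/3$, and a way to bound overlaps with relative error $o(1)$.

\begin{lemma}[The critical constants]\label{lem:gamma}
Let $\sigma=1/3$.
\begin{enumerate}[(i)]
\item The $\gamma_s$ are finite and nondecreasing, $\gamma_2=\sqrt3/2$, and $\gamma_s\to\infty$. We have $\J_s=\gamma/4$ for $\gamma<\gamma_s$, and $\J_s<\gamma/4$ for $\gamma>\gamma_s$.
\item If $\gamma<\gamma_s$ and $a_0>0$, the infimum of the costs of configurations with $[\va]_1\ge a_0$ exceeds $\gamma/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ratio $\J_s/\gamma$ is at most $1/4$, nonincreasing in $\gamma$, and nondecreasing in $s$. By \eqref{eq:J} it tends to $0$ as $\gamma\to\infty$. For (i) it remains to find $\gamma_2$ and $\lim\gamma_s$.

A configuration of cost below $\gamma/4$ has $w<1/2$, and so $u+[\va]_1^2>1/2$. Decreasing $u$ and $[\va]_1$, we find $u,a\ge0$ with $u+a^2=1/2$ and $\gamma u^2+a/3<\gamma/4$. For $s=2$ the converse holds too: take $\va=(a)$ and $\vb$ empty, raise $u$ slightly, and take $w$ slightly below $1/2$. The condition on $a$ reads $3\gamma(a-a^3)>1$. The maximum of $a-a^3$ is $2/(3\sqrt3)$, attained at $a^2=1/3$. Hence $\gamma_2=\sqrt3/2$.

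Let $\eps_s$ be the distance in $C[0,1]$ from $x$ to the span of $x^2,\dots,x^{s-1}$. By the Stone--Weierstrass theorem, $\eps_s\to0$. With $R=[\va]_1+[\vb]_1$, the equalities in \eqref{eq:config} and scaling give $[\va]_2-[\vb]_2\le\eps_sR^2$. Thus $(u+w)^2\ge2(u+w)-1\ge1-2\eps_sR^2$. If the cost is below $\gamma/4$, then $\gamma(u+w)^2/2+R/3<\gamma/2$. It follows that $R/3<\gamma\eps_sR^2$ and $R<3\gamma/2$, so $\gamma^2\eps_s>2/9$. Hence $\gamma_s\to\infty$.

For (ii), choose $\kappa<1$ with $\gamma/\kappa<\gamma_s$. By (i), every configuration satisfies
\[
\max\{\gamma u^2+\kappa[\va]_1/3,\ \gamma w^2+\kappa[\vb]_1/3\}\ge\gamma/4 .
\]
Suppose that $(u,w,\va,\vb)$ has $[\va]_1\ge a_0$ and cost $z\le\gamma$, so that $u\le1$. For $0<c<1$, apply the last inequality to the configuration $(c^2u+1-c^2,\,c^2w,\,c\va,\,c\vb)$. This gives
\[
\max\{z-(1-\kappa)a_0/3+2\gamma(1-c^2),\ cz\}\ge\gamma/4 .
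\]
Fix $c$ with $2\gamma(1-c^2)\le(1-\kappa)a_0/6$. Then $z\ge\min\{\gamma/4+(1-\kappa)a_0/6,\ \gamma/(4c)\}$.
\end{proof}

Now let $\alpha\to\infty$ with $\alpha=o(\sqrt n)$. With $c_s$ as in Lemma \ref{lem:one}, define
\[
f_s:=\sum_{t=1}^s\alpha^{-t}\ell_t-\alpha^{-s}c_sh_{s+1}+\text{const},\qquad\delta_s:=\ell-f_s,
\]
where the constant makes $\E_rf_s=\E_r\delta_s=0$. The polynomial $f_s$ has degree at most $s$. Since $r$ is light and tends to $q$, \eqref{eq:ell} shows that the constant is $o(\alpha^{-s})$, and that
\begin{equation}\label{eq:fs}
\alpha f_s\to h_2/2,\qquad\alpha^s\delta_s\to c_sh_{s+1}.
\end{equation}
The first limit is coefficientwise, the second is pointwise, and both left sides are $O((1+d)^{s+2})$. Therefore
\begin{equation}\label{eq:rho}
n\,\E_r\delta_s^2\sim\rho^2:=\frac{(s-1)!\,k^{s+1}}{s(s+1)}\cdot\frac n{\alpha^{2s}} .
\end{equation}

\begin{proposition}\label{prop:test}
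Suppose that $\rho\to\rho_*<\infty$ and $\log n\le K\le\infty$. Let $f=f_s$ on $d\le\log n$, and suppose that, for a constant $C$,
\[
-C(1+d)\le f(d)\le C(1+d)^2\quad(d\ge0),\qquad f(d)\le C(1+d)+d\log(1+d)\quad(d\le K).
\]
Put $F:=\sum_jf(D_j)$. Then
\[
Q\bigl(F\ge0,\ \max_jD_j\le K\bigr)+P(F<0)\sim e^{\rho_*^2/8}\,\Omega .
\]
\end{proposition}

\begin{proof}
Consider the measures
\[
\nu_Q:=e^I\,q\,e^{\theta f+\lambda h_1}\one\{d\le K\},\qquad\nu_P:=e^I\,p\,e^{-(1-\theta)f+\lambda h_1}.
\]
Both are light, by \eqref{eq:tails}, the bounds on $f$, and $\theta\to1/2$. On $d\le\log n$ they equal $re^{\vartheta\delta_s}$, with $\vartheta=-\theta$ and $\vartheta=1-\theta$ respectively. On that range $\delta_s\to0$ uniformly, because $\alpha^{-s}=O(n^{-1/2})$. So for either measure $\nu$ and for $g\in\{1,h_1,\alpha f_s\}$,
\[
\sum_d\nu(d)g(d)=\E_r\bigl[g\,(1+\vartheta\delta_s+\tfrac12\vartheta^2\delta_s^2)\bigr]+o(1/n).
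\]
By lightness, we may replace $f_s$ by $f$ on the left.

With $g=1$, we see that the total mass of $\nu$ is $|\nu|=1+(\rho_*^2+o(1))/(8n)$. For the other two choices, $\E_rg=0$ and $\E_r[g\delta_s]=o(\alpha^{-s})$, since $h_{s+1}$ is orthogonal to $h_1$ and $h_2$. Thus under $\bar\nu=\nu/|\nu|$ the vector $(\xi,\alpha f(\xi))$ has mean $(k,0)+o(n^{-1/2})$. It has bounded moments and converges in law to $(\xi^*,h_2(\xi^*)/2)$, with $\xi^*$ of law $q$. So Lemma \ref{lem:mixed} applies with $\det\Gamma=k^3/2$. Writing $F$ also for $\sum_jf(\xi_j)$, we get
\begin{align*}
Q\bigl(F\ge0,\ \max_jD_j\le K\bigr)&=\frac{e^{-nI}|\nu_Q|^n}{Z_Q}\,\E_{\bar\nu_Q}\Bigl[e^{-\theta F}\one\{F\ge0\};\ \sum_j\xi_j=kn\Bigr]\\
&\sim e^{\rho_*^2/8}\,\frac{2\alpha}{k\sqrt{\pi n}}\,e^{-nI}.
\end{align*}
The same computation with $\nu_P$, $Z_P$ and $e^{(1-\theta)F}\one\{F<0\}$ gives the same equivalent for $P(F<0)$. Now add, and compare with \eqref{eq:main}.
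\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The stated properties of the $\beta_s$ follow from \eqref{eq:betas} and Lemma \ref{lem:gamma}(i). Let $\beta\to\beta_*\in[0,\infty]$, and let $\gamma=\lim G/H$.

For (ii), suppose first that $0<\beta_*<\beta_s$, so that $\gamma_s<\gamma<\infty$. Then $-\log\Omega\sim\gamma H/4$ by \eqref{eq:main}, while $-\log\Omega(\X_s)\sim\J_s(\gamma,1/3)H$ by Theorem \ref{thm:rate}. The claim follows from Lemma \ref{lem:gamma}(i). If $\beta_*=0$, Proposition \ref{prop:lower} with $u=w=0$ gives $-\log\Omega(\X_s)=O(H)=o(G)$. On the other hand, $-\log\Omega$ has order $G$, by Theorem \ref{thm:main}(ii) and Lemma \ref{lem:tilt}.

For (i), by \eqref{eq:bigX} we may assume that $\alpha=o(\sqrt n)$. Apply Proposition \ref{prop:test} with $2$ in place of $s$, with $f=f_2$, and with $K=\alpha\log\alpha$. Here $\rho_*=0$, as $\alpha\gg n^{1/4}$. The bounds on $f$ hold because the leading coefficient of $f_2$ lies in $(0,1/\alpha]$, and $d/\alpha\le1+\log(1+d)$ for $d\le K$. Since $F$ is a function of $X_2$, the inequality $\min(x,y+y')\le\min(x,y)+\min(x,y')$ yields
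\[
\Omega(\X_s)\le(1+o(1))\Omega+\Xi,\qquad\Xi:=\sum_x\min\bigl\{P(\X_s=x),\ Q(\X_s=x,\ \max_jD_j>K)\bigr\}.
\]
It remains to show that $\Xi=o(\Omega)$.

If $\beta_*=\infty$, then \eqref{eq:tails} gives $\Xi\le Q(\max_jD_j>K)\le e^{-(1-o(1))\alpha\log^2\alpha}$. This suffices, because $-\log\Omega=O(G+\log n)$ and $G/(\alpha\log^2n)=k^2/(4\beta^3)\to0$.

If $\beta_s<\beta_*<\infty$, then $0<\gamma<\gamma_s$ and $K/N\to1/(12\gamma)$. Put $a_0=1/(13\gamma)$, and choose $z$ strictly between $\gamma/4$ and the infimum in Lemma \ref{lem:gamma}(ii). Take $\gamma'=\gamma$, then $\eta$ small, and then $\eps<a_0$ small. A sequence $\vd$ with $\max_jd_j>K$ has $[\va(\vd)]_1\ge a_0$. By Proposition \ref{prop:match}, no such sequence in $\G_Q$ shares its value of $\X_s$ with a sequence in $\G_P$. So Proposition \ref{prop:upper} gives $\Xi\le e^{-(z-o(1))H}$, whereas $\Omega=e^{-(\gamma/4+o(1))H}$.
\end{proof}

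\section{Proof of Theorem \ref{thm:trim}}

Since $p$ and $q$ are light, \eqref{eq:cond} shows that $\widetilde\X_s=\X_s$ with probability $1-o(1)$ under both $P$ and $Q$. So \eqref{eq:bigX} settles the case $\liminf\alpha/\sqrt n>0$, and we assume that $\alpha=o(\sqrt n)$. By \eqref{eq:rho}, $\rho\to\rho_*\in[0,\infty]$, and the claimed limit is $e^{\rho_*^2/8}$.

For the upper bound we may take $\rho_*<\infty$. Obtain $f$ from $f_s$ by multiplying each monomial of degree at least $2$ by $\one\{d\le\log n\}$. The coefficients of $f_s$ are $O(1/\alpha)=O(n^{-1/(2s)})$, so $|f(d)|\le C(1+d)$. The sum $\sum_jf(D_j)$ is a function of $\widetilde\X_s$. Hence Proposition \ref{prop:test} with $K=\infty$ gives $\Omega(\widetilde\X_s)\le(e^{\rho_*^2/8}+o(1))\Omega$.

For the lower bound, work under $\Pb_r$. Let
\[
\mathbf U:=\Bigl(\binom\xi1,\dots,\binom\xi s\Bigr),\qquad\mathbf S:=\sum_j\mathbf U_j,\qquad\Delta:=\sum_j\delta_s(\xi_j).
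\]
The vector $\mathbf U$ vanishes at $\xi=0$, and its values at $\xi=1,\dots,s$ form a basis of $\mathbb Z^s$. Since $h_{s+1}$ is orthogonal to all polynomials of degree at most $s$, \eqref{eq:fs} shows that Lemma \ref{lem:lattice} applies with $W=\alpha^s\delta_s(\xi)$. Expanding $f_s$ in binomial coefficients gives $\sum_j\ell(\xi_j)=F(\mathbf S)+\Delta$, where
\[
F(x)=\sum_{t=1}^se_t(x_t-\E_rS_t),\qquad e_2\sim1/\alpha,\qquad e_t=O(\alpha^{-2})\quad(t\ge3).
\]

Fix $M$. Let $\mathcal B$ be the set of $x\in\mathbb Z^s$ with $x_1=kn$, $|F(x)|\le M$, and $|x_t-\E_rS_t|\le M\sqrt n$ for $t\ge3$. On $\mathcal B$ we have $x_2-\E_rS_2=O(\alpha+\sqrt n/\alpha)=o(\sqrt n)$. Along any sequence of points $x\in\mathcal B$, Lemma \ref{lem:lattice} shows that $\Pb_r(\mathbf S=x)=\Theta(n^{-s/2})$, and that the conditional law of $\Delta/\rho$ given $\mathbf S=x$ tends to the standard Gaussian law. By lightness, the event $E=\{\max_j\xi_j\le\log n\}$ has conditional probability $1-o(1)$.

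Fix $A<e^{\rho_*^2/8}$. By Fatou's lemma, for large $n$ and all $x\in\mathcal B$,
\[
\E_r[e^{(1-\theta)\Delta}\one_E\mid\mathbf S=x]\ge A,\qquad\E_r[e^{-\theta\Delta}\one_E\mid\mathbf S=x]\ge A .
\]
On $E\cap\{S_1=kn\}$, the vector $\mathbf S$ and the trimmed power sums determine each other. So \eqref{eq:tilt}, \eqref{eq:Z} and $\theta\to1/2$ give
\[
\Omega(\widetilde\X_s)\ge(A-o(1))\sqrt{2\pi kn}\;e^{-nI}\sum_{x\in\mathcal B}\Pb_r(\mathbf S=x)\,e^{-|F(x)|/2}.
\]
Insert Lemma \ref{lem:lattice} and sum first over $x_2$. The resulting Riemann sums show that the last sum is asymptotic to
\[
\frac\alpha n\int_{-M}^Me^{-|t|/2}\,dt\int_{[-M,M]^{s-2}}\varphi(0,0,y)\,dy,
\]
where for $s=2$ the second integral means $\varphi(0,0)$. As $M\to\infty$, the first integral tends to $4$. The second tends to the marginal density of the first two coordinates at the origin, which is $(2\pi\sqrt{k^3/2})^{-1}$. Comparing with \eqref{eq:main}, we obtain $\liminf\Omega(\widetilde\X_s)/\Omega\ge A$. Letting $A\uparrow e^{\rho_*^2/8}$ completes the proof. \qed

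\section{Afterword}

When $\alpha\to\infty$, the vectors $\X_s$ and $\widetilde\X_s$ agree with probability $1-O(n^{-M})$ for every $M$, in both models. Yet for $1/(2s)<\sigma<1/3$ the second determines $1-d_{TV}$ up to a factor $1+o(1)$, while the first misses the order of its logarithm.

Several matters are not settled here. Theorem \ref{thm:threshold} says nothing about the ratio $\Omega(\X_s)/\Omega$ when $\beta\to\beta_s$, and we have no closed form for $\beta_s$ when $s\ge3$. We have not treated $\alpha\to0$ or growing $k$. Finally, since $\beta_s\to0$, one may ask how fast $s=s(n)$ must grow for the untrimmed power sums to suffice at a given $\sigma<1/3$.

\end{document}
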